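# Hilbert-Kunz multiplicity of generic complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** How small can $e_{HK}(A)/e(A)$ be for a ring $A$ of dimension $d$ and embedding dimension $r$? Hanes gave the lower bound $r/\bigl(d!\,(r^{1/(d-1)}-1)^{d-1}\bigr)$. We prove that generic complete intersections attain this bound in the limit $p\to\infty$, provided that $r$ is large ($r\ge 9$ if $d=3$) and the degrees of the equations have a common factor. The limit is irrational unless $r$ is a $(d-1)$th power. The proof expresses the limit Hilbert-Kunz multiplicity of a diagonal complete intersection as an integral of volumes on a blow-up of projective space, and then applies the recent solution of Nagata's conjecture.

## Introduction

All rings in this paper are Noetherian, $p$ is a prime and $q$ is a power of $p$. A graded ring is a standard graded algebra over a field, unless other degrees are specified. Our aim is to compute the Hilbert-Kunz multiplicity of generic complete intersections of large codimension as $p\to\infty$.

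The Hilbert-Kunz multiplicity $e_{HK}$ goes back to Kunz [Ku] and Monsky [Mo]. Its rationality was conjectured for a long time, and this conjecture motivated the study of its minimal differences by Watanabe and Yoshida [WY]. Brenner [Br] disproved it. Further irrational and transcendental examples are given in [DLP], [Tru] and [Ca]. All of them are built from special surfaces or special equations.

Much less is known about generic rings. Buchweitz and Chen [BC] found the minimal values $3k/4$ and $2k/3$ for curves in $\mathbb P^2$ and surfaces in $\mathbb P^3$ of degree $k$. The limit of $e_{HK}$ as $p\to\infty$ was determined by Trivedi [Tri] for cones over curves, and by Gessel and Monsky [GM] for diagonal hypersurfaces. These values are all rational. We know of no corresponding result for generic complete intersections of dimension at least three and large codimension. This suggests the following.

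**Question.** *What is the smallest value of $e_{HK}(A)/e(A)$ for rings of dimension $d$ and embedding dimension $r$? Which value does a generic ring take, and is it rational?*

Hanes [Ha] proved that this ratio is always at least
$$H(d,r):=\frac1{d!}\cdot\frac{r}{(r^{1/(d-1)}-1)^{d-1}}.$$
We shall see that the sharpness of his bound follows from a condition on points in projective space.

$(N_{d,r})$ *There are $r$ distinct points in $\mathbb P^{d-1}_{\mathbb C}$ whose multipoint Seshadri constant is $r^{-1/(d-1)}$.*

By the recent work [O1, O2] on Nagata's conjecture, this condition holds for $d=3$ and $r\ge9$, and for every $d$ when $r$ is large. See Theorem 1.4.

In Section 2, we prove an inequality for fat points that is uniform in the characteristic. It controls degrees comparable to $p$ by degrees that stay bounded.

In Section 3, we use it to compute the limit Hilbert-Kunz multiplicity of diagonal complete intersections.

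**Theorem 3.1** (for rational coefficients)**.** *Let $\ell_1,\dots,\ell_r\in\mathbb Q[u_1,\dots,u_d]$ be pairwise non-proportional linear forms with $\ell_i=u_i$ for $i\le d$, and let $k>d$. Let $A_p$ be the reduction modulo $p$ of*
$$\mathbb Q[x_1,\dots,x_r]/\bigl(x_i^k-\ell_i(x_1^k,\dots,x_d^k): d<i\le r\bigr).$$
*Then*
$$\lim_{p\to\infty}e_{HK}(A_p)=\frac{k^{r-d}}{(d-1)!}\int_0^\infty \operatorname{vol}\bigl(tL-(t-1)_+E\bigr)\,dt .$$
*Here $L$ and $E$ are the hyperplane class and the exceptional divisor of the blow-up of $\mathbb P^{d-1}_{\mathbb C}$ at the points $[\ell_i]$.*

In Section 4, we deduce our main result.

**Theorem 4.1.** *Suppose that $r>2^{d-1}$ and that $(N_{d,r})$ holds. Let $k_1,\dots,k_{r-d}$ be positive integers with a common divisor $k\ge2$. Let $A_p$ be the generic complete intersection of these degrees in $r$ variables in characteristic $p$. Then*
$$\lim_{p\to\infty}e_{HK}(A_p)=k_1\cdots k_{r-d}\cdot H(d,r).$$
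*This number generates the field $\mathbb Q(r^{1/(d-1)})$.*

For example, seven generic quadrics in ten variables give $640(11+2\sqrt{10})/243$. So in the limit, irrationality is the typical behavior in large codimension. The same ratio occurs for generic determinantal and Pfaffian rings (Corollary 4.4).

In Section 5, we show that the error in dimension three is $O(1/p)$ for $r\ge10$. We also show that the limit is not constant among cones over smooth complete intersections of fixed degrees.

We do not prove equality in a fixed characteristic, and we do not remove the hypothesis on the common divisor. The existence of the limit for an arbitrary ring over $\mathbb Q$ is also left open.

## 1. Preliminaries

In this section we collect the known results that we need. We fix integers $r>d\ge2$ and put
$$n=d-1,\qquad c=r-d,\qquad \rho=r^{1/n},\qquad s=\frac{\rho}{\rho-1}.$$
We write $x_+=\max(x,0)$, and $l(\ )$ denotes length.

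### 1A. Hilbert-Kunz multiplicity

Let $A$ be a graded ring of dimension $d$ and characteristic $p$, with irrelevant ideal $\mathfrak m$ and multiplicity $e(A)$. Let $\nu_A(q)$ be the top degree of $A/\mathfrak m^{[q]}$. Put
$$e_{HK}(A)=\lim_{q\to\infty}\frac{l(A/\mathfrak m^{[q]})}{q^d},\qquad \operatorname{ft}(A)=\limsup_{q\to\infty}\frac{\nu_A(q)}q .$$
The first limit exists by [Mo]. The second number is the F-threshold of $\mathfrak m$ with respect to itself. Neither changes when the ground field is extended.

**Lemma 1.1** (cf. [Ha])**.** *If $A$ is generated by $r$ linear forms, then $e_{HK}(A)\ge H(d,r)\,e(A)$ and $\operatorname{ft}(A)\ge s$.*

*Proof.* Uniformly for $0\le m\le sq$, we have
$$\dim (A/\mathfrak m^{[q]})_m\ge\dim A_m-r\dim A_{m-q}=\frac{e(A)}{n!}\bigl(m^n-r(m-q)_+^n\bigr)+O(q^{n-1}).$$
The function $t^n-r(t-1)_+^n$ is positive for $0<t<s$, which gives $\operatorname{ft}(A)\ge s$. Summing over $m\le sq$ gives the other inequality, because
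$$\frac1{n!}\int_0^s\bigl(t^n-r(t-1)_+^n\bigr)dt=\frac{\rho^d-\rho^n}{d!\,(\rho-1)^d}=H(d,r). \tag{1.1.1}$$
∎

Hanes proved the first inequality for all local rings of positive characteristic, dimension $d$ and embedding dimension $r$.

**Lemma 1.2.** $\mathbb Q(H(d,r))=\mathbb Q(\rho)$.

*Proof.* An embedding $\mathbb Q(\rho)\to\mathbb C$ sends $\rho$ to $\zeta\rho$ with $|\zeta|=1$. If it fixes $H(d,r)$, then it fixes $(\rho-1)^n$. Hence $|\zeta\rho-1|=\rho-1$, which forces $\zeta=1$. ∎

### 1B. Fat points and volumes

Let $K$ be a field, and let $\lambda_1,\dots,\lambda_r\in K^d$ be nonzero vectors. Let $\mathfrak q_i\subset K[y_1,\dots,y_d]$ be the ideal of the point $[\lambda_i]\in\mathbb P^n$. For integers $m\geq 0$ and $\mu$, put
$$h_K(m,\mu)=\dim_K(\mathfrak q_1^\mu\cap\dots\cap\mathfrak q_r^\mu)_m ,$$
where $\mathfrak q_i^\mu$ is the unit ideal if $\mu\le0$. This number is nondecreasing in $m$, nonincreasing in $\mu$, and unchanged by field extensions.

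Suppose that $K=\mathbb C$ and that the points are distinct. On their blow-up, let $L$ be the pull-back of a hyperplane and $E$ the sum of the exceptional divisors. Put
$$v(\tau)=\operatorname{vol}(L-\tau_+E),\qquad \tau^*=\sup\{\tau: v(\tau)>0\}.$$

**Fact 1.3** ([La, §2.2.C and Example 11.4.7])**.**

1. *The function $v$ is continuous and nonincreasing. If $m_j\to\infty$ and $\mu_j/m_j\to\tau$, then $n!\,h_{\mathbb C}(m_j,\mu_j)/m_j^n\to v(\tau)$.*
2. *For $\tau\ge0$ we have $v(\tau)\ge(1-r\tau^n)_+$, with equality if $L-\tau E$ is nef.*

The reference gives the convergence in (1) along multiples of one divisor. The general case follows from the monotonicity of $h_{\mathbb C}$ and the continuity of $v$. The inequality in (2) comes from counting conditions.

### 1C. Nagata's conjecture

Condition $(N_{d,r})$ says that $L-\rho^{-1}E$ is nef for some choice of the points.

**Theorem 1.4.** *Condition $(N_{d,r})$ holds in each of the following cases.*

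1. *$r=b^n$ for an integer $b$.*
2. ([O1]) *$d=3$ and $r\ge10$.*
3. ([O2]) *$d\ge4$ and $r\ge r_0(d)$, where $r_0(d)$ depends only on $d$.*

Case (1) is classical: for a reduced complete intersection of $n$ hypersurfaces of degree $b$, the system $|bL-E|$ has no base points. We use (2) and (3) only as stated here.

For points as in $(N_{d,r})$, the class $L-\tau E$ is nef for $0\le\tau\le1/\rho$. So Fact 1.3 gives
$$v(\tau)=(1-r\tau^n)_+\quad(\tau\ge0),\qquad \tau^*=1/\rho. \tag{1.4.1}$$
Such points span $\mathbb P^n$. Otherwise $L-E$ would be effective, and we would have $\tau^*\ge1$.

## 2. Fat points in positive characteristic

For fixed $m$ and $\mu$, the number $h(m,\mu)$ survives reduction modulo all large primes. We shall need degrees $m$ comparable to $p$, where this observation says nothing. The next theorem closes the gap.

**Theorem 2.1.** *Let $\operatorname{char}K=p>0$. Let $m_0\ge1$ and $m,\mu,\mu_0\ge0$ be integers such that*
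$$\frac{\mu}{m+n}>\frac{\mu_0+n}{m_0}.$$
*Then*
$$\frac{h_K(m,\mu)}{(m+n)^n}\le\frac{h_K(m_0,\mu_0)}{m_0^n}.$$

We go up from degree $m$ by ordinary powers, and come down to degree $m_0$ by Frobenius. The first step is the leading-term argument familiar from Okounkov bodies. The second uses the comparison of symbolic and Frobenius powers from [HH]. A related Frobenius dilation inequality in characteristic zero is proved by Dinh and Hà [DH].

**Lemma 2.2.** *Over any field, for $N\ge1$ and $m,\mu\ge0$, we have*
$$h_K(N(m+n),N\mu)\ge N^n\,h_K(m,\mu).$$

*Proof.* Choose a basis $F_1,\dots,F_h$ of $(\bigcap_i\mathfrak q_i^\mu)_m$ with distinct leading monomials for some monomial order. The forms
$$F_j^N\,y_1^{\beta_1}\cdots y_n^{\beta_n}\,y_d^{Nn-\beta_1-\dots-\beta_n}\qquad(0\le\beta_i<N)$$
have degree $N(m+n)$ and lie in $\bigcap_i\mathfrak q_i^{N\mu}$. Divide the exponents of $y_1,\dots,y_n$ in their leading monomials by $N$. The quotients determine $j$ and the remainders determine $\beta$. Hence these $N^nh$ forms are linearly independent. ∎

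**Lemma 2.3.** *If $\operatorname{char}K=p>0$ and $m,\mu\ge0$, then*
$$h_K(qm,q(\mu+n))\le q^n\,h_K(m,\mu).$$

*Proof.* We may assume that $K$ is perfect. Put $J=\bigcap_i\mathfrak q_i^\mu$. Since $\mathfrak q_i$ has $n$ generators, we have $\mathfrak q_i^{q(\mu+n)}\subseteq(\mathfrak q_i^\mu)^{[q]}$. Frobenius is flat on $K[y]$, so
$$\bigcap_i\mathfrak q_i^{q(\mu+n)}\subseteq J^{[q]}=\bigoplus_{\beta\in\{0,\dots,q-1\}^d}\{G^q:G\in J\}\,y^\beta .$$
Only those $\beta$ with $q$ dividing $|\beta|$ contribute in degree $qm$, and there are $q^n$ of them. Each contributes $\dim J_{m-|\beta|/q}\le\dim J_m$. ∎

*Proof of Theorem 2.1.* Put $N=\lfloor qm_0/(m+n)\rfloor$. Then $N(m+n)\le qm_0$, and the hypothesis gives $N\mu\ge q(\mu_0+n)$ for large $q$. Therefore
$$N^nh_K(m,\mu)\le h_K(N(m+n),N\mu)\le h_K(qm_0,q(\mu_0+n))\le q^nh_K(m_0,\mu_0).$$
Divide by $q^n$ and let $q\to\infty$. ∎

**Remark 2.4.** Over $\mathbb C$, we have $h_{\mathbb C}(m,\mu)=0$ whenever $m\ge1$ and $\mu/m>\tau^*$. Indeed, if $\mu>0$ and $h_{\mathbb C}(m,\mu)\neq0$, then $h_{\mathbb C}(jm,j\mu)\ne0$ for all $j\geq1$. Lemma 2.2 and Fact 1.3 give $v\bigl(j\mu/(jm+n)\bigr)>0$. Letting $j\to\infty$, we get $\mu/m\le\tau^*$.

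Now put $P=K[u_1,\dots,u_d]$, $\ell_i=\sum_j\lambda_{ij}u_j$ and
$$I_a=(\ell_1^a,\dots,\ell_r^a)\subseteq P\qquad(a\ge1).$$
The next lemma is due to Emsalem and Iarrobino [EI]. See [BL] for a recent account of its relation to Nagata's problem. We recall the proof, since the range of characteristics matters here.

**Lemma 2.5.** *If $\operatorname{char}K=0$ or $\operatorname{char}K>m$, then*
$$\dim_K(P/I_a)_m=h_K(m,m-a+1).$$

*Proof.* Let $u_j$ act on $K[y]$ as $\partial/\partial y_j$. The resulting pairing $P_m\times K[y]_m\to K$ is perfect, because $m!$ is invertible.

Fix $i$, and choose dual coordinates in which $\ell_i=u_1$. The annihilator of $(u_1^a)_m$ is spanned by the monomials of $y_1$-degree less than $a$. Since $\mathfrak q_i=(y_2,\dots,y_d)$, this space is $(\mathfrak q_i^{m-a+1})_m$. Now intersect over all $i$. ∎

## 3. Diagonal complete intersections

In this section, $\Lambda\subset\mathbb C$ is a finitely generated subring. The vectors $\lambda_1,\dots,\lambda_r\in\Lambda^d$ define distinct points of $\mathbb P^n_{\mathbb C}$, and we assume that $\ell_i=u_i$ for $i\le d$. Fix $k\ge2$. For a prime ideal $\mathfrak p$ of $\Lambda$ with residue field $K=\kappa(\mathfrak p)$, put
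$$A(\mathfrak p)=K[x_1,\dots,x_r]/\bigl(x_i^k-\ell_i(x_1^k,\dots,x_d^k):d<i\le r\bigr).$$

This is a complete intersection of dimension $d$ and multiplicity $k^c$. By the Jacobian criterion, it has an isolated singularity if $k\neq0$ in $K$ and any $d$ of the $\ell_i$ are linearly independent over $K$. We put
$$\Theta=\frac1{n!}\int_0^\infty t^n\,v(1-1/t)\,dt .$$

**Theorem 3.1.** *Assume that $\tau^*<1-1/k$. This is automatic if $k>d$. Then the following hold, where $\mathfrak p$ runs over the primes of positive residue characteristic.*

1. *For every $\mathfrak p$, we have $e_{HK}(A(\mathfrak p))\ge k^c\Theta$.*
2. *For every $\varepsilon>0$, there is a nonzero $b\in\Lambda$ such that, whenever $b\notin\mathfrak p$,*
$$e_{HK}(A(\mathfrak p))\le k^c(\Theta+\varepsilon),\qquad \operatorname{ft}(A(\mathfrak p))\le\frac1{1-\tau^*}+\varepsilon .$$

*In particular, if $\Lambda\subset\overline{\mathbb Q}$, then $e_{HK}(A(\mathfrak p))$ tends to $k^c\Theta$ as the residue characteristic tends to infinity.*

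*Proof.* A form of degree $m$ with multiplicity at least $\mu$ at the $d$ coordinate points has degree at most $m-\mu$ in each variable. If it is nonzero, then $m\le d(m-\mu)$. Thus $\tau^*\le1-1/d$, which proves the assertion about $k>d$.

Write $A=A(\mathfrak p)$, and regard $P$ as a subring by $u_i=x_i^k$. Then
$$A=P[x_1,\dots,x_r]/(x_1^k-\ell_1,\dots,x_r^k-\ell_r).$$
So $A$ is free of rank $k^r$ over $P$, with basis $x^\beta$, $0\le\beta_i<k$. We compare Frobenius powers of $\mathfrak m$ with the ideals $I_aA$, as is done for hypersurfaces in [GM].

(1) Over $\mathbb C$, the ring $P/I_a$ vanishes in degrees at least $da$. Hence Lemma 2.5, Fact 1.3 and dominated convergence give
$$\lim_{a\to\infty}\frac{l(P_{\mathbb C}/I_a)}{a^d}=\lim_{a\to\infty}\frac1{a^d}\sum_{m<da}h_{\mathbb C}(m,m-a+1)=\Theta. \tag{3.1.1}$$
For $a=\lfloor q/k\rfloor$ we have $\mathfrak m^{[q]}\subseteq I_aA$. The rank of a matrix over $\Lambda$ cannot increase modulo $\mathfrak p$, so
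$$l(A/\mathfrak m^{[q]})\ge k^r\,l(P/I_a)\ge k^r\,l(P_{\mathbb C}/I_a).$$
Dividing by $q^d$ and using (3.1.1), we obtain (1).

(2) Let $p=\operatorname{char}K$ and $a=\lceil p/k\rceil$. Then $I_a^{[q]}A\subseteq\mathfrak m^{[pq]}$. By the flatness of Frobenius on $P$, we have $l(P/I_a^{[q]})=q^d\,l(P/I_a)$. Hence
$$\frac{e_{HK}(A)}{e(A)}\le\Bigl(\frac{ka}p\Bigr)^d\,\frac{l(P/I_a)}{a^d}. \tag{3.1.2}$$
If $(P/I_a)_m=0$, then $P/I_a^{[q]}$ vanishes in degrees at least $q(m+d)$. So $A/\mathfrak m^{[pq]}$ vanishes in degrees at least $kq(m+d)+kr$, and
$$\operatorname{ft}(A)\le k(m+d)/p. \tag{3.1.3}$$

Suppose that (2) fails for some $\varepsilon$. Since $\Lambda$ is countable, we can find primes $\mathfrak p_1,\mathfrak p_2,\dots$, all violating the conclusion, such that each nonzero element of $\Lambda$ lies in only finitely many of them. Their residue characteristics $p_j$ tend to infinity. Put $a_j=\lceil p_j/k\rceil$, and write $h_j$ and $P_j$ for $h_K$ and $P$ over $\kappa(\mathfrak p_j)$.

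A form $F$ lies in $\mathfrak q_i^\mu$ if and only if $F(\lambda_i+y)$ has no terms of degree less than $\mu$. These are linear conditions with coefficients in $\Lambda$. Thus, for each fixed pair $(m_0,\mu_0)$,
$$h_j(m_0,\mu_0)=h_{\mathbb C}(m_0,\mu_0)\quad\text{for all large }j. \tag{3.1.4}$$
For $t\geq0$, put
$$\varphi_j(t)=a_j^{-n}\,h_j\bigl(\lfloor ta_j\rfloor,\ \lfloor ta_j\rfloor-a_j+1\bigr).$$

**Claim.** *Let $t>0$ and $\tau=1-1/t$. Then $\limsup_j\varphi_j(t)\le t^nv(\tau)/n!$. If $\tau>\tau^*$, then $\varphi_j(t)=0$ for all large $j$.*

For $t\le1$ it suffices to count all forms, so let $t>1$. Take any $m_0\ge1$ and $\mu_0\ge0$ with $(\mu_0+n)/m_0<\tau$. For large $j$, Theorem 2.1 applies to $m=\lfloor ta_j\rfloor$ and $\mu=m-a_j+1$, because $\mu/(m+n)\to\tau$. Together with (3.1.4), it gives
$$\varphi_j(t)\le\Bigl(\frac{m+n}{a_j}\Bigr)^n\,\frac{h_{\mathbb C}(m_0,\mu_0)}{m_0^n}.$$
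First let $j\to\infty$. Then let $m_0\to\infty$ with $\mu_0/m_0\to\tau$. By Fact 1.3 we get the first assertion. If $\tau>\tau^*$, we can choose the pair with $\mu_0/m_0>\tau^*$. The right side is then zero by Remark 2.4. This proves the claim.

By hypothesis $1/(1-\tau^*)<k$. Choose $t_1$ with
$$\frac1{1-\tau^*}<t_1<\min\Bigl\{k,\ \frac1{1-\tau^*}+\varepsilon\Bigr\},$$
and put $m_j=\lfloor t_1a_j\rfloor$. For large $j$ we have $m_j<p_j$, so Lemma 2.5 applies in all degrees up to $m_j$. By the claim, $(P_j/I_{a_j})_{m_j}=0$. Hence this ring vanishes in all higher degrees as well, and
$$\frac{l(P_j/I_{a_j})}{a_j^d}=\int_0^{t_1}\varphi_j(t)\,dt .$$
The $\varphi_j$ are uniformly bounded on $[0,t_1]$. By the claim and Fatou's lemma, the upper limit of these integrals is at most $\Theta$. Since $ka_j/p_j\to1$, the inequalities (3.1.2) and (3.1.3) give
$$\limsup_j e_{HK}(A(\mathfrak p_j))\le k^c\Theta,\qquad \limsup_j\operatorname{ft}(A(\mathfrak p_j))\le t_1 .$$
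This contradicts the choice of the $\mathfrak p_j$.

Finally, if $\Lambda\subset\overline{\mathbb Q}$, then a nonzero $b$ lies in only finitely many primes. ∎

**Corollary 3.2.** *We have $\Theta\ge H(d,r)$, with equality if and only if (1.4.1) holds. Suppose that $r>2^{d-1}$ and that $(N_{d,r})$ holds. Then for very general $\ell_{d+1},\dots,\ell_r$ and every $k\ge2$, Theorem 3.1 applies with $\Theta=H(d,r)$ and $1/(1-\tau^*)=s$.*

*Proof.* The first assertion follows from Fact 1.3 and (1.1.1).

For the second, normalize a configuration as in $(N_{d,r})$ so that it begins with the coordinate points. A very general configuration minimizes all the numbers $h_{\mathbb C}(m,\mu)$, so it also satisfies (1.4.1). Then $\tau^*=1/\rho<1/2\le1-1/k$. ∎

**Remark 3.3.** Conversely, suppose that $k>d$ and that the limit in Theorem 3.1 attains Hanes's bound. Then $\tau^*=1/\rho$. By Remark 2.4, every hypersurface of degree $m$ with multiplicity at least $\mu$ at the $r$ points satisfies $m\ge\mu\,r^{1/n}$. So Nagata's inequality cannot be avoided for diagonal rings.

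**Remark 3.4.** Over $\mathbb C$, the ideal $(x_1^N,\dots,x_r^N)$ lies between $I_{\lceil N/k\rceil}A$ and $I_{\lfloor N/k\rfloor}A$. By (3.1.1), its colength divided by $N^d$ tends to $k^c\Theta$. Thus two candidates for a Hilbert-Kunz multiplicity in characteristic zero, discussed in [BLM], agree for the rings of Theorem 3.1.

## 4. Generic complete intersections

In this section we pass from diagonal equations to generic ones. Forms over a field $K_0$ are called *generic* if their coefficients are independent indeterminates, which we adjoin to $K_0$. The generic complete intersection of degrees $k_1,\dots,k_c$ in characteristic $p$ is defined by $c$ generic forms of these degrees over $\mathbb F_p$ in the variables $x_1,\dots,x_r$.

**Theorem 4.1.** *Suppose that $r>2^{d-1}$ and that $(N_{d,r})$ holds. Let $k_1,\dots,k_c$ be positive integers with a common divisor $k\ge2$. Let $A_p$ be the generic complete intersection of these degrees in characteristic $p$. Then*
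$$\lim_{p\to\infty}e_{HK}(A_p)=k_1\cdots k_c\cdot H(d,r),\qquad \lim_{p\to\infty}\operatorname{ft}(A_p)=\frac{r^{1/(d-1)}}{r^{1/(d-1)}-1}.$$
*Each of these numbers generates $\mathbb Q(r^{1/(d-1)})$.*

We prove the required specialization in a more general form. Let $K_0$ have characteristic $p$. Grade $K_0[w_1,\dots,w_N]$ so that each $\deg w_i$ is a positive multiple of $k$. Let $\mathfrak a$ be a homogeneous ideal of height $c$ with Cohen-Macaulay quotient. Substitute for each $w_i$ a generic form of the same degree in $x_1,\dots,x_r$. We call the quotient by the resulting ideal the *generic pull-back* of $\mathfrak a$. The choice $\mathfrak a=(w_1,\dots,w_c)$ gives the generic complete intersection.

**Lemma 4.2.** *Let $A$ be the generic pull-back of $\mathfrak a$. Let $B=K[x_1,\dots,x_r]/(f_1,\dots,f_c)$ be any complete intersection of forms of degree $k$ in characteristic $p$. Then $\dim A=d$, and*
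$$\frac{e_{HK}(A)}{e(A)}\le\frac{e_{HK}(B)}{e(B)},\qquad \operatorname{ft}(A)\le\operatorname{ft}(B).$$

*Proof.* We may assume that $K$ is algebraically closed and contains $K_0$. Put $S=K[x_1,\dots,x_r]$ and $T=K[z_1,\dots,z_c]$, with $\deg z_j=k$.

First we choose forms $g_i\in T$ with $\deg g_i=\deg w_i$ such that $T/\mathfrak a(g)$ has finite length. For a complete intersection, take $g_j=z_j^{k_j/k}$. In general, evaluation of $g=(g_i)$ at a nonzero point $z$ is a linear map onto $K^N$. So the condition $g(z)\in V(\mathfrak a)$ has codimension $c$. It depends only on $[z]\in\mathbb P^{c-1}$, and hence a general $g$ avoids it for all $z\neq0$.

Put $\delta=l(T/\mathfrak a(g))$. The map $T\to S$, $z_j\mapsto f_j$, is flat, since the $f_j$ form a homogeneous regular sequence. Therefore
$$A'=S\otimes_TT/\mathfrak a(g)$$
has a filtration whose $\delta$ quotients are shifts of $B$. It follows that $\dim A'=d$, $e(A')=\delta\,e(B)$, and
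$$l(A'/\mathfrak m^{[q]})\le\delta\,l(B/\mathfrak m^{[q]}),\qquad \nu_{A'}(q)\le\nu_B(q)+C,$$
with $C$ independent of $q$.

The ring $A'$ is obtained from $A$ by specializing the generic forms to $g_i(f_1,\dots,f_c)$. Ranks of matrices do not increase under specialization. So for all $m$ and $q$,
$$\dim A_m\le\dim A'_m,\qquad \dim(A/\mathfrak m^{[q]})_m\le\dim(A'/\mathfrak m^{[q]})_m .$$

It remains to show that $A$ and $A'$ have the same Hilbert series. By the first inequality, both defining ideals have grade at least $c$. A free resolution of length $c$ of a perfect module of grade $c$ stays exact under such a base change [BV, Theorem (3.5)]. Thus both rings are resolved by base changes of the minimal graded resolution of $K_0[w]/\mathfrak a$, and their Hilbert series agree. For complete intersections, this resolution is just the Koszul complex. ∎

*Proof of Theorem 4.1.* Fix $\varepsilon>0$. Take linear forms as in Corollary 3.2, and let $\Lambda$ be generated by their coefficients. Take $b$ as in Theorem 3.1(2). The ring $\Lambda[1/b]$ is a finitely generated domain of characteristic zero, so it has a prime $\mathfrak p$ of residue characteristic $p$ for every large $p$.

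Apply Lemma 4.2 with $B=A(\mathfrak p)$. Together with Lemma 1.1, it gives
$$H(d,r)\le\frac{e_{HK}(A_p)}{k_1\cdots k_c}\le H(d,r)+\varepsilon,\qquad s\le\operatorname{ft}(A_p)\le s+\varepsilon$$
for all large $p$. The last assertion follows from Lemma 1.2 and the equality $\rho=s/(s-1)$. ∎

Combining this with Hanes's inequality, we can answer the question of the Introduction in this range.

**Corollary 4.3.** *Suppose that $d=3$ and $r\ge9$, or that $d\ge4$ and $r$ is sufficiently large. Then $H(d,r)$ is the infimum of $e_{HK}(A)/e(A)$ over all local rings $A$ of positive characteristic, dimension $d$ and embedding dimension $r$. If $r$ is prime, this infimum is an algebraic number of degree $d-1$.*

The proof of Theorem 4.1 used only Lemmas 1.1 and 4.2 about $A_p$. So it also gives the following.

**Corollary 4.4.** *Let $d$ and $r$ be as in Theorem 4.1, and let $k\ge2$ and $\varepsilon>0$. There is a number $p_0=p_0(d,r,k,\varepsilon)$ such that every generic pull-back $A$ as above, in characteristic $p\ge p_0$, satisfies*
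$$H(d,r)\le e_{HK}(A)/e(A)\le H(d,r)+\varepsilon .$$
*This applies, for example, to determinantal and Pfaffian rings of codimension $c$ whose matrix entries are generic forms of degree $k$.*

**Example 4.5.** Let $d=3$ and $r=10$. For seven generic quadrics we get
$$\lim_{p\to\infty}e_{HK}(A_p)=\frac{2^7\cdot10}{6(\sqrt{10}-1)^2}=\frac{640\,(11+2\sqrt{10})}{243}.$$

**Example 4.6.** Let $r=b^{d-1}$ with an integer $b\ge3$. Then the limit of $e_{HK}(A_p)/e(A_p)$ is $\frac1{d!}\bigl(\frac b{b-1}\bigr)^{d-1}$. This case does not depend on [O1, O2].

## 5. Dimension three

In this section we assume that $d=3$. Nagata's conjecture is now known in every characteristic [NO, Theorem 1.2]. We use it in the following form. Over an uncountable algebraically closed field, let a plane curve of degree $m\ge1$ have multiplicity at least $\mu$ at $r\ge10$ very general points. Then $\mu<m/\sqrt r$. This yields a rate of convergence.

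**Theorem 5.1.** *Let $r\ge10$, and let $A_p$ and $k$ be as in Theorem 4.1. There is a constant $C=C(r,k)$ such that, for every $p$,*
$$0\le\frac{e_{HK}(A_p)}{e(A_p)}-\frac{r}{6(\sqrt r-1)^2}\le\frac Cp .$$

*Proof.* The lower bound is Lemma 1.1. Since $e_{HK}\le e$, we may assume that $p$ is large.

Take very general linear forms over an uncountable algebraically closed field of characteristic $p$, in coordinates with $\ell_i=u_i$ for $i\le3$. Put $a=\lceil p/k\rceil$. The proof of (3.1.2) applies to the corresponding diagonal ring. By that inequality and Lemma 4.2, it suffices to show that
$$l(P/I_a)\le H(3,r)\,a^3+O(a^2).$$

Put $m_1=\lceil s(a-1)\rceil$. Then $m_1-a+1\ge m_1/\sqrt r$. Also $m_1<p$, because $s<2\le k$. By Lemma 2.5 and Nagata's inequality, $(P/I_a)_{m_1}=0$.

Put $\chi(m)=\dim P_m-r\dim P_{m-a}$, and let $z(m)$ be the dimension of the kernel of
$$(\ell_1^a,\dots,\ell_r^a):P_{m-a}^{\oplus r}\to P_m .$$
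Then $\dim(P/I_a)_m=\chi(m)+z(m)$. The function $z$ is nondecreasing, since the syzygy module is torsion-free.

As $s^2=r(s-1)^2$ and $m_1=sa+O(1)$, we have $z(m_1)=-\chi(m_1)=O(a)$. Therefore, by (1.1.1),
$$l(P/I_a)\le\sum_{m=0}^{m_1}\chi(m)+(m_1+1)\,z(m_1)=H(3,r)\,a^3+O(a^2).$$
∎

The word "generic" in Theorem 4.1 cannot be replaced by "smooth".

**Example 5.2.** Let $r\ge5$ and $k\ge3$. Take distinct rational points $[\lambda_i]$ on a smooth conic. No three are collinear, so the diagonal complete intersection over $\mathbb Q$ is the cone over a smooth surface.

The strict transform $\Gamma=2L-E$ of the conic has $\Gamma^2=4-r$, and $L-\tau E=\tau\Gamma+(1-2\tau)L$. This class is nef for $0\le\tau\le2/r$. For $2/r\le\tau\le1/2$, the positive part of its Zariski decomposition is $(1-2\tau)\bigl(L+\frac2{r-4}\Gamma\bigr)$. Hence $\tau^*=1/2$, and
$$v(\tau)=\begin{cases}1-r\tau^2&(0\le\tau\le2/r),\\[2pt] \dfrac{r(1-2\tau)^2}{r-4}&(2/r\le\tau\le1/2).\end{cases}$$
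With $t_0=r/(r-2)$, Theorem 3.1 gives
$$\lim_{p\to\infty}\frac{e_{HK}(A(p))}{k^{r-3}}=\frac16\Bigl(t_0^3-r(t_0-1)^3+\frac{r(2-t_0)^3}{r-4}\Bigr)=\frac r{3(r-2)} .$$
For $r=10$ this is $5/12=0.416\ldots$. The generic complete intersection of the same degrees gives $5(11+2\sqrt{10})/243=0.356\ldots$.

**Question 5.3.** Let $d$ and $r$ be as in Theorem 4.1. Does $e_{HK}(A_p)=H(d,r)\,e(A_p)$ hold for each $p$, and for arbitrary degrees $k_j\ge2$?
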